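\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}

{\bf \Large Waves without tails, lacunary spectra and the Kundt--Newman conjecture}

\vspace{5mm}

Abstract

\begin{quote}
Kundt and Newman conjectured that a linear hyperbolic equation in two
variables transmits pulses without tails only if its substitution
sequence terminates. We disprove this by an explicit time-independent
equation with analytic coefficients. We also show that the absence of
tails puts no restriction on the Taylor series of the coefficients at a
point. For time-independent potentials bounded below on the whole line,
the conjecture is proved.
\end{quote}

\end{center}

\section{Introduction, characteristic propagation}

A pulse crossing an inhomogeneous medium or a curved space-time is
usually scattered and leaves a tail behind. In 1968 Kundt and Newman
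\cite{KN} asked which equations in two variables are free of this
effect. Their question is a two-dimensional counterpart of Hadamard's
problem on Huygens' principle. It is related to the Laplace cascade
\cite{D} and to the Toda lattice (see e.g. \cite{T}, \cite{BS} and
references therein).

In this section we state the problem. The next section reduces it to
moment conditions on characteristic data.

In characteristic coordinates, and after multiplication of the unknown
by a nonzero factor, a linear second-order hyperbolic equation takes the
local form
\begin{equation}
\partial_v(j_0\,\partial_u\phi)=j_1\phi,\qquad j_0\neq0. \label{eq}
\end{equation}
Coefficients and solutions are real and smooth unless stated otherwise.
An important special case is
\begin{equation}
\phi_{tt}-\phi_{xx}+q(x)\phi=0, \label{static}
\end{equation}
for which $u=(t-x)/2$, $v=(t+x)/2$, $j_0=1$, $j_1=-q$.

A {\it pulse} is a solution vanishing outside a characteristic strip
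$u_1\le u\le u_2$ or $v_1\le v\le v_2$. Propagation without tails can be
understood in a weaker and in a stronger sense, and we treat both.
An equation has the {\it characteristic propagation property} if every
strip of positive width, in either family, carries a nonzero pulse. We
call the property {\it complete} if, in addition, every solution
coincides on each compact set with a finite sum of pulses whose widths
are as small as we please.

The criterion of Kundt and Newman uses the {\it substitution sequence}
\begin{equation}
\frac{j_{k+1}}{j_k}=\frac{j_k}{j_{k-1}}-\partial_u\partial_v\log|j_k|,
\qquad k\ge1. \label{seq}
\end{equation}
As long as its terms are nonzero, the formulas
\begin{equation}
\phi_{k+1}=\frac{j_k}{j_{k+1}}\,\partial_u\phi_k,\qquad
\phi_k=\frac1{j_{k+1}}\,\partial_v(j_{k+1}\phi_{k+1}) \label{laplace}
\end{equation}
relate the solutions of the equations
$\partial_v(j_k\partial_u\phi_k)=j_{k+1}\phi_k$. The sequence
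{\it terminates} if $j_{N+1}\equiv0$ for some $N$. One can then take
$\phi_N=S(v)$ with arbitrary $S$, and (\ref{laplace}) gives a progressing
wave of finite order
\begin{equation}
\phi=\sum_{i=0}^N A_i(u,v)S^{(i)}(v),\qquad A_N=1. \label{pw}
\end{equation}
This is a pulse whenever $S$ has compact support. Exchanging the roles
of $u$ and $v$ gives the sequence in the other direction. Termination in
both directions is thus sufficient for characteristic propagation. The
conjecture of Kundt and Newman is that it is also necessary.

The closest known converses are in \cite{D} and \cite{BS}. A family of
solutions of the form (\ref{pw}) forces termination. Bombelli and Sonego
\cite{BS} also showed that if {\it all} compactly supported
characteristic data are required to propagate without tails, then only
waves of order $N=0$ remain. The first of these results assumes finite
order from the start. The requirement in the second already excludes
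the equations of Kundt and Newman with $N>0$. We show below that finite
order is not a consequence of the absence of tails.

\section{Characteristic Data and Moment Conditions}\label{data}

For $\psi_1=j_0\partial_u\phi$, $\psi_2=\phi$, equation (\ref{eq})
becomes
\begin{equation}
\partial_v\psi_1=\alpha\psi_2,\qquad \partial_u\psi_2=\beta\psi_1,
\qquad \alpha=j_1,\quad\beta=1/j_0. \label{dirac}
\end{equation}
We use a local form of the dressing method for this system (cf.
\cite{N}, \cite{ZS}).

Let $I=[-\delta,\delta]$, $Q=I\times I$, and let $F,G$ be continuous
functions on $Q$ such that
\begin{equation}
\delta\max(\|F\|_\infty,\|G\|_\infty)\le1/4. \label{small}
\end{equation}
Given $f,g\in C(I)$ and a point $(u,v)\in Q$, consider the equations
\begin{equation}
\begin{aligned}
a(u')&=f(u')+\int_0^vF(u',v')\,b(v')\,dv',\\
b(v')&=g(v')+\int_0^uG(u',v')\,a(u')\,du'
\end{aligned}\label{dress}
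\end{equation}
for $a,b\in C(I)$. By (\ref{small}) they have a unique solution
$(a,b)=R_{uv}(f,g)$, given by a Neumann series. Differentiation in the
parameters $u,v$ yields
\begin{equation}
\begin{aligned}
\partial_v(a,b)&=b(v)\,R_{uv}(F(\cdot,v),0),\\
\partial_u(a,b)&=a(u)\,R_{uv}(0,G(u,\cdot)).
\end{aligned}\label{diff}
\end{equation}
Hence $\psi_1=a(u)$, $\psi_2=b(v)$ solve (\ref{dirac}) with
\begin{equation}
\alpha=[R_{uv}(F(\cdot,v),0)]_1(u),\qquad
\beta=[R_{uv}(0,G(u,\cdot))]_2(v), \label{ab}
\end{equation}
where the subscripts denote components. Since
$$
\psi_1(u,0)=f(u),\qquad \psi_2(0,v)=g(v),
$$
uniqueness in the Goursat problem shows that all solutions are obtained
in this way. We call $(f,g)$ the data of the solution.

If $F,G,f,g$ are smooth, so are $\alpha,\beta,\psi_1,\psi_2$. Indeed,
after both intervals of integration are rescaled to $[0,1]$, the operator
in (\ref{dress}) depends smoothly on $(u,v)$.

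The Neumann series for (\ref{ab}) begins with
\begin{equation}
\alpha=F(u,v)+\int_0^v\!\!\int_0^uF(u,v')G(u',v')F(u',v)\,du'dv'+\dots,
\label{neumann}
\end{equation}
and similarly $\beta=G+\dots$. The $n$th correction has $2n+1$ factors
and $n$ integrations over each of the two intervals. Write
$(\alpha,\beta)=(F,G)+{\cal N}(F,G)$. We need two consequences.

First, every system (\ref{dirac}) arises locally from a pair $F,G$.
Suppose $|\alpha|,|\beta|\le A$ and $2A\delta\le1/4$. On the ball of
radius $2A$ in $C(Q)^2$, the map ${\cal N}$ is bounded by
$2A\sum_{n\ge1}16^{-n}<A$, and its Lipschitz constant is at most
$\sum_{n\ge1}(2n+1)16^{-n}<1$. So
$(F,G)\mapsto(\alpha,\beta)-{\cal N}(F,G)$ has a unique fixed point in
this ball.

Second, the $n$th correction is $O(|uv|^n)$. For smooth $F,G$, the Taylor
coefficients of ${\cal N}(F,G)$ of degree $d$ at the origin involve only
those of $F,G$ of degree at most $d-2$. Therefore (\ref{ab}) induces a
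bijection between pairs of formal power series.

We can now describe the pulses of an arbitrary equation (\ref{eq}).

\medskip
{\it A strip $u_1\le u\le u_2$, where $-\delta<u_1<u_2<\delta$, carries
a nonzero pulse in $Q$ if and only if there is a smooth $h\not\equiv0$,
supported in $[u_1,u_2]$, such that}
\begin{equation}
\int G(u',v')h(u')\,du'=0\qquad\mbox{\it for all }v'\in I. \label{crit}
\end{equation}

If (\ref{crit}) holds, take the data
\begin{equation}
f=h,\qquad g=\int_{u'<0}G(u',\cdot)h(u')\,du'. \label{pulsedata}
\end{equation}
For $u$ outside $[u_1,u_2]$, the pair $(a,b)=(h,0)$ solves (\ref{dress}),
so $\psi_1=\psi_2=0$ there. The solution is smooth, since it has the
smooth Goursat data $\psi_1(u,0)=h(u)$, $\psi_2(-\delta,v)=0$.

Conversely, take a nonzero pulse with data $(f,g)$. Then $f$ is supported
in $[u_1,u_2]$, and $f\not\equiv0$ by uniqueness in the Goursat problem.
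At $u=\pm\delta$ we have $b(v)=0$ for every value of the parameter $v$.
By (\ref{diff}), $(a,b)$ does not depend on this parameter, so
$b\equiv0$. Setting $v=0$ in (\ref{dress}) gives
$g+\int_0^{\pm\delta}G(u',\cdot)f(u')du'=0$. The difference of these two
equations is (\ref{crit}) with $h=f$.

The same argument applies to the other family of strips, with $F$ in
place of $G$. Condition (\ref{crit}) can certainly be met if the
functions $G(\cdot,v')$ span a finite-dimensional space. All that it
requires, however, is that their span have a smooth annihilator on every
interval.

\section{The Main Result}\label{main}

Consider first the one-soliton potential $q=-2/\cosh^2x$. Here $j_2=0$,
and (\ref{static}) has the solutions
$$
\phi=S'(t-x)+\tanh x\;S(t-x).
$$
As $x\to+\infty$, the profile of this wave tends to $h=S'+S$. A compactly
supported $h$ comes from a compactly supported $S$ exactly when
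$$
\int h(s)e^{s}ds=0.
$$
For $N$ solitons there are $N$ such conditions, with different exponents.
We shall see that infinitely many conditions can be met on an arbitrarily
short interval if the exponents are sparse enough. This leads to the
first part of our result.

\medskip
{\it
(i) The potential
\begin{equation}
q(x)=-2\frac{d^2}{dx^2}\log\det\left[\delta_{jl}+
\frac{\exp\left(-4^j-4^l-(2^j+2^l)x\right)}{2^j+2^l}\right]_{j,l\ge1}
\label{example}
\end{equation}
is real-analytic on the whole line. With this potential, equation
(\ref{static}) has the complete characteristic propagation property on
the whole plane. Its substitution sequence does not terminate, in either
direction, on any open set.

\smallskip
(ii) Let $\hat j_0,\hat j_1$ be arbitrary real formal power series in
$u,v$, with $\hat j_0(0,0)\ne0$. They are the Taylor series of the
coefficients of a smooth equation (\ref{eq}) that has the complete
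characteristic propagation property on a square centered at the origin.

\smallskip
(iii) Let $q$ be smooth and bounded below on the whole line. If
(\ref{static}) has one nonzero pulse on the whole plane, then its
substitution sequence terminates in both directions.
}
\medskip

Part (i) disproves the conjecture for both versions of the property.
Part (ii) shows that no other relation between derivatives of the
coefficients at a point can replace termination as a necessary condition.
For instance, the equation may agree to infinite order at the origin with
the Klein--Gordon equation, in which case $j_k(0,0)=(-1)^k$ for all $k$.
Part (iii) shows that a global example such as (\ref{example}) has to be
unbounded below.

The proofs of (i) and (ii) rest on the constructions of the next section.

\section{Lacunary spectra and an intertwining operator}\label{tools}

Let $\Lambda$ be one of the two sets
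$$
\Lambda_{\rm re}=\{2^j:\ j\ge1\},\qquad
\Lambda_{\rm im}=\{\pm i2^j:\ j\ge1\}.
$$
We call $\int h(s)e^{\lambda s}ds$, $\lambda\in\Lambda$, the moments of a
real function $h\in C_c^\infty({\mathbb R})$. We say that $h$ is
{\it null} if all its moments vanish.

\medskip
{\it Every interval supports a nonzero null function. For every
$\varepsilon>0$, a smooth real function vanishing on a left half-line is
a locally finite sum $\sum_{n\ge0}h_n$ of null functions, whose supports
have diameter at most $\varepsilon$ and tend to $+\infty$.}
\medskip

We refer to this as the splitting property. Its proof uses a biorthogonal
family, as in the moment method of control theory \cite{FR}.

Fix a compact interval $J$ of positive length. Choose a Gevrey function
$\theta$ supported in $J$, with $\int\theta=1$, whose Fourier transform is
$O(e^{-c\sqrt{|\xi|}})$ for some $c>0$. Put
$$
\theta_\lambda=\prod_{\mu\in\Lambda,\ \mu\ne\lambda}
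\left(1+\frac1{\mu-\lambda}\frac d{ds}\right)\theta .
$$
Since $|\mu-\lambda|\ge|\mu|/2$, the symbols of all partial products are
bounded by
$$
\prod_{j\ge1}(1+2^{1-j}|\xi|)^2\le\exp\left(C\log^2(2+|\xi|)\right).
$$
By dominated convergence of the Fourier integrals, the partial products
converge uniformly with all derivatives. The limits $\theta_\lambda$ are
supported in $J$ and are bounded in each $C^k$, uniformly in $\lambda$.
Integration by parts gives
\begin{equation}
\int\theta_\lambda(s)e^{(\mu-\lambda)s}ds=\delta_{\lambda\mu},
\qquad\lambda,\mu\in\Lambda. \label{biorth}
\end{equation}

Now let a real $f\in C_c^\infty$ be supported in $s\le\min J$, and let
$m_\lambda$ be its moments. As ${\rm Re}\,\lambda\ge0$, integration by
parts shows that
$$
|m_\lambda e^{-\lambda s}|\le|\lambda|^{-N}\|f^{(N)}\|_{L^1},
\qquad s\in J,\quad N=0,1,2,\dots
$$
Hence $\sum_\lambda m_\lambda e^{-\lambda s}\theta_\lambda(s)$ converges
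with all derivatives. By (\ref{biorth}) its sum has the same moments as
$f$. So does its real part, because $\Lambda$ is closed under conjugation.
Thus the moments of $f$ can be reproduced on any interval to the right of
its support. Subtracting such a copy from a narrow bump function proves
the first assertion.

For the second, let $\eta=\varepsilon/3$, $s_n=s_0+n\eta$, and write the
given function as $\sum_{n\ge0}f_n$, with $f_n$ supported in
$[s_n-\eta,s_n+\eta]$. Put $r_{-1}=0$. Choose $r_n$ successively,
supported in $[s_n+\eta,s_n+2\eta]$ and with the same moments as
$f_n+r_{n-1}$. Then
$$
h_n=f_n+r_{n-1}-r_n
$$
is null and is supported in $[s_n-\eta,s_n+2\eta]$. The terms $r_n$
cancel in $\sum h_n$, which proves the splitting property.

We turn to the potential (\ref{example}). It is the Kay--Moses formula
\cite{KM} with infinitely many solitons. Such limits were studied for
bounded sequences of eigenvalues in \cite{M}, \cite{GKZ}. Our sequence is
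unbounded, so we verify the required identities directly.

Let $\kappa_j=2^j$, $D={\rm diag}(\kappa_j)$, and define in $\ell^2$
$$
e_j(x)=e^{-\kappa_j^2-\kappa_jx},\qquad
C(x)=\int_x^\infty e(y)e(y)^Tdy,\qquad \chi=(1+C)^{-1}e .
$$
The matrix $C_{jl}=e_je_l/(\kappa_j+\kappa_l)$ is an entire function of
$x$ with values in the trace class, and it is nonnegative for real $x$.
So $\chi$ and $q$ are real-analytic. From $C'=-ee^T$ we get
$$
q=2(e\cdot\chi)'.
$$
The equation for $\chi$ reads
\begin{equation}
\chi_j=e_j\left(1-\sum_l\frac{e_l\chi_l}{\kappa_j+\kappa_l}\right).
\label{chi}
\end{equation}
Hence $\chi_j$ and its derivatives decay faster than any exponential of
$\kappa_j$, locally uniformly in a complex neighborhood of the real axis.
This justifies the termwise operations below.

Put $w=e\cdot\chi$. Differentiating $(1+C)\chi=e$ twice, and using
$DC+CD=ee^T$, we find
$$
\begin{aligned}
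(1+C)\chi''&=D^2e-wDe+(w'+e\cdot\chi')e,\\
(1+C)D^2\chi&=D^2e-wDe-(e'\cdot\chi)e .
\end{aligned}
$$
The difference is $2w'e=qe$, so
\begin{equation}
\chi_j''=(q+\kappa_j^2)\chi_j. \label{eigen}
\end{equation}

For smooth functions $y$ vanishing for large positive $x$, set
$$
(Ty)(x)=y(x)-\chi(x)\cdot Y(x),\qquad Y(x)=\int_x^\infty e(s)y(s)\,ds .
$$
By (\ref{eigen}) and integration by parts,
$$
\begin{aligned}
(\partial_x^2-q)Ty&=y''-qy+(2\chi'\cdot e+\chi\cdot e')y+wy'-\chi\cdot D^2Y,\\
Ty''&=y''-(\chi\cdot e')y+wy'-\chi\cdot D^2Y .
\end{aligned}
$$
Since $q=2w'$, we obtain the intertwining identity
\begin{equation}
(\partial_x^2-q)T=T\partial_x^2. \label{intertwine}
\end{equation}
The operator $T$ is the identity plus a Volterra operator with smooth
kernel. For each $x_0$ it is therefore a bijection of the space of smooth
functions vanishing for $x\ge x_0$.

\section{Proof of the main result: the counterexamples}\label{proof}

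We begin with (i) and take $\Lambda=\Lambda_{\rm re}$. If $h$ vanishes on
a left half-line, then by (\ref{intertwine})
\begin{equation}
T[h(t-x)]=h(t-x)-\sum_j\chi_j(x)e_j(t)
\int_{-\infty}^{t-x}e^{\kappa_js}h(s)\,ds \label{wave}
\end{equation}
solves (\ref{static}). If $h$ is null and supported in $[s_1,s_2]$, every
term vanishes outside the strip $s_1\le t-x\le s_2$. This pulse is nonzero
for $h\not\equiv0$, since $T$ is injective. Reversal of time gives the
pulses of the other family.

To prove completeness, take a solution $\phi$ and a compact set. By finite
speed of propagation, we can cut off the Cauchy data at $t=0$ without
changing $\phi$ on that set. Apply $T^{-1}$ to the resulting data and
solve the free wave equation. By d'Alembert's formula and uniqueness in
the Cauchy problem, the modified solution equals
$$
T[f(t-x)]+T[g(-t-x)],
$$
where $f,g$ are smooth and vanish on a left half-line. Split $f$ and $g$
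into null functions. By (\ref{wave}) this splits the solution into pulses
of arbitrarily small width, and only finitely many of them meet the
compact set.

Suppose now that the substitution sequence terminates on some open set.
All $j_k$ depend on $x$ only, and so do the coefficients $A_i$ in
(\ref{pw}). Take $S(v)=e^{-2kv}$. On some interval of $x$, the polynomial
$p(x,k)=\sum_iA_i(x)(-2k)^i$ then solves
\begin{equation}
M''-2kM'=qM. \label{M}
\end{equation}
For a formal series $M=\sum_{n\ge0}M_n(x)k^{-n}$, this equation means
\begin{equation}
M_0'=0,\qquad 2M_{n+1}'=M_n''-qM_n. \label{rec}
\end{equation}
A formal solution is determined by its value at one point of the interval.
It is therefore the product of $k^{-N}p$ and a series with constant
coefficients. In particular, all its coefficients $M_n$ lie in the span of
$A_0,\dots,A_N$.

On the other hand, put $a_j=\chi_je_j$. Then $2\sum_ja_j'=q$, and
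(\ref{eigen}) gives $a_j''+2\kappa_ja_j'=qa_j$. It follows that
$$
M_0=1,\qquad M_{n+1}=-\sum_j(-\kappa_j)^na_j
$$
satisfy (\ref{rec}). These functions span a finite-dimensional space, so
there is a nonzero polynomial $P$ with
\begin{equation}
\sum_jP(\kappa_j)a_j(x)=0 \label{relation}
\end{equation}
on the interval. By analyticity, (\ref{relation}) holds on the whole line.
But (\ref{chi}) shows that $a_j=e_j^2(1+o(1))$ as $x\to+\infty$, uniformly
in $j$. Let $l$ be the least index with $P(\kappa_l)\ne0$. Dividing
(\ref{relation}) by $e_l^2$ and letting $x\to+\infty$, we get
$P(\kappa_l)=0$, a contradiction. Reversal of time excludes termination
in the other direction. This proves (i).

For (ii) we take $\Lambda=\Lambda_{\rm im}$. By Section \ref{data}, there
are formal series $\hat F,\hat G$ that (\ref{ab}) maps to
$\hat j_1,1/\hat j_0$. We realize them by lacunary trigonometric series,
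following the usual proof of Borel's lemma.

By the Vandermonde determinant, for every $n\ge0$ there is a real finite
combination $p_n$ of the exponentials $e^{\lambda s}$,
$\lambda\in\Lambda$, such that $p_n(s)=s^n+O(s^{n+1})$. For every positive
integer $l$, the function
$$
2^{-l(m+n)}p_m(2^lu)\,p_n(2^lv)=u^mv^n+\mbox{terms of higher degree}
$$
has its exponents in $\Lambda\times\Lambda$. If $m+n\ge1$, its norm in
$C^{m+n-1}({\mathbb R}^2)$ tends to zero as $l\to\infty$. First match the
constant term of $\hat F$. Then, for $d=1,2,\dots$, correct the terms of
degree $d$ by a combination of these functions with $m+n=d$ and with
$C^{d-1}$ norm at most $2^{-d}$. The sum is a smooth periodic function $F$
with Taylor series $\hat F$. Construct $G$ in the same way. By uniform
convergence, every null function $h$ satisfies
\begin{equation}
\int G(u',v)h(u')\,du'=0,\qquad \int F(u,v')h(v')\,dv'=0. \label{orth}
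\end{equation}

Choose $\delta$ so small that (\ref{small}) holds, with the norms taken
over the whole plane, and that $\beta\ne0$ on $Q$. Then $j_0=1/\beta$ and
$j_1=\alpha$ have the prescribed Taylor series. By (\ref{orth}), each null
function $h$ gives a pulse with the data (\ref{pulsedata}). The
verification in Section \ref{data} also applies when the support of $h$
extends beyond $I$. In the same way, the data
$$
f=\int_{v'<0}F(\cdot,v')h(v')\,dv',\qquad g=h
$$
give a pulse of the other family. So the characteristic propagation
property holds.

It remains to decompose a solution with arbitrary smooth data $(f,g)$.
Extend the data smoothly to the line. Take a smooth function
$0\le\zeta\le1$, supported in $(-2\delta,2\delta)$ and equal to $1$ on
$I$. By (\ref{small}), the system
$$
\begin{aligned}
\tilde f&=\zeta\left(f-\int_{-2\delta}^0F(\cdot,v')\tilde g(v')\,dv'\right),\\
\tilde g&=\zeta\left(g-\int_{-2\delta}^0G(u',\cdot)\tilde f(u')\,du'\right)
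\end{aligned}
$$
is solvable by contraction in the uniform norm. The equations show that
$\tilde f,\tilde g$ are smooth and compactly supported. Split them into
null functions, and keep the finitely many terms whose supports meet
$(-\infty,\delta]$. Use the terms of $\tilde f$ for pulses of the first
family and those of $\tilde g$ for the second. The data of all these
pulses add up to $(f,g)$ on $I$. By uniqueness in the Goursat problem,
their sum is the given solution on $Q$. This proves (ii).

\section{Potentials Bounded Below}

We now prove (iii). Let $q\ge-K^2$, $K>0$. We use the following standard
facts about $-d^2/dx^2+q$ (see \cite{Te}, and \cite{E} for the
asymptotics). For $z\notin[-K^2,\infty)$, the equation $-y''+qy=zy$ has a
one-dimensional space of solutions square-integrable at $+\infty$, and
another at $-\infty$. Their logarithmic derivatives $m_\pm(x,z)$ are
holomorphic in $z$ and continuous in $x$, and
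$$
\pm\,{\rm Im}\,m_\pm/{\rm Im}\,z>0\qquad\mbox{for nonreal }z.
$$
Also $m_+(x,-k^2)=-k+o(1)$ as $k\to\infty$ along the ray $\arg k=\pi/4$.
We shall join $m_+$ and $m_-$ into a single function of $k$, as in the
theory of reflectionless potentials \cite{M}, \cite{HMM}.

After reversing time if necessary, the pulse $\phi$ is supported in
$s_1\le t-x\le s_2$. Its transform
$$
y(x,k)=\int\phi(t,x)e^{-kt}dt
$$
is entire in $k$, is not identically zero, and solves $y''=(q+k^2)y$.
Conservation of energy gives
$\|\phi_t\|_{L^2}^2\le{\rm const}+K^2\|\phi\|_{L^2}^2$, whence
$\|\phi(t,\cdot)\|_{L^2}\le Ce^{K|t|}$. In view of the support of $\phi$,
the function $y$ is square-integrable at $+\infty$ for ${\rm Re}\,k>K$,
and at $-\infty$ for ${\rm Re}\,k<-K$.

For each $x$, the quotient $m=y'/y$ is thus a well-defined meromorphic
function of $k\in{\mathbb C}$. By analytic continuation,
$$
m(x,k)=m_\pm(x,-k^2)\qquad\mbox{for }\pm{\rm Re}\,k>0,\quad k\notin[-K,K].
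$$
It follows that ${\rm Im}\,m/{\rm Im}\,k<0$ in all four open quadrants.
This excludes nonreal poles, so $-m$ is a Herglotz function. Its poles lie
in $[-K,K]$ and are therefore finite in number. The Herglotz representation
and the asymptotics of $m_+$ give
$$
m(x,k)=-k+\sum_l\frac{w_l(x)}{k-\mu_l(x)},\qquad w_l>0,\quad|\mu_l|\le K .
$$
Setting $k=2K$, we get $\sum_lw_l\le3K(m(x,2K)+2K)$. So $m+k=O(1/k)$ as
$k\to\infty$, locally uniformly in $x$.

Consider $M(x,k)=e^{kx}y(x,k)/y(0,k)$. For large $|k|$ it equals
$\exp\int_0^x(m(s,k)+k)\,ds$, and so it tends to $1$. On the other hand,
$y(x,k)/y(0,k)$ is the solution with initial values $1$ and $m(0,k)$ at
$x=0$. Hence $M\prod_l(k-\mu_l(0))$ is entire in $k$. By Liouville's
theorem it is a monic polynomial $p(x,k)$, whose degree $N$ does not
depend on $x$. This polynomial satisfies (\ref{M}). Consequently
$p(x,\partial_t)S(t-x)$ solves (\ref{static}) for every smooth $S$, and
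reversal of time gives a family of the form (\ref{pw}).

The last step is classical \cite{D}. Suppose $\sum_{i\le N}A_iS^{(i)}(v)$
is a nonzero family of solutions of (\ref{eq}). The coefficient of
$S^{(N+1)}$ gives $\partial_uA_N=0$. Where $j_1\ne0$, the invertible
substitution (\ref{laplace}) therefore produces a nonzero family of lower
order for the next equation. For a family of order zero we have
$\partial_u\phi=0$, so the coefficient on the right-hand side of its
equation vanishes. Thus $j_1,\dots,j_{N+1}$ cannot all be nonzero on any
open set. The same holds in the other direction, and (iii) is proved.

\section{Conclusion, an Open Question}

Criterion (\ref{crit}) describes locally all equations with characteristic
propagation in terms of two free kernels. It can be satisfied by kernels
with infinite lacunary spectra, and these are flexible enough to produce
any Taylor series of the coefficients. Termination of the substitution
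sequence is therefore not necessary, even for analytic, self-adjoint and
time-independent equations. For (\ref{static}), it becomes necessary when
the potential is bounded below on the whole line.

The example also has a three-dimensional reading. The potential
(\ref{example}) is bounded on $x\ge0$ and decays exponentially as
$x\to+\infty$. The functions $\phi(t,r)/r$, with $\phi$ a pulse
(\ref{wave}), solve $\Phi_{tt}-\Delta\Phi+q(r)\Phi=0$ in the region $r>0$
of ${\mathbb R}^3$. They are spherical shells of arbitrarily small
thickness that leave no tail.

All our counterexamples are defined by infinite series. We have not
decided whether this can be avoided, and we expect that it cannot.

\medskip
{\bf Conjecture}: {\it If $j_0$ and $j_1$ are algebraic functions of $u$
and $v$, then the characteristic propagation property implies termination
of the substitution sequence in both directions.}

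\end{document}
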